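\documentclass[12pt]{amsart}

\usepackage{times,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BH}{\mathbf H}
\newcommand{\Si}{S^2_{\infty}({\mathbf H}^3)}
\newcommand{\SI}{S^{n-1}_{\infty}({\mathbf H}^n)}
\newcommand{\PI}{\partial_{\infty}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[A short proof of generic uniqueness]{A short proof of generic uniqueness for the Asymptotic Plateau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskunuzer proved that a dense set of connected closed hypersurfaces of $\SI$ span exactly one absolutely area
minimizing hypersurface of $\BH^n$, and that a generic Jordan curve in $\Si$ spans exactly one least area plane and
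exactly one absolutely area minimizing surface. We give a short proof of these theorems. The boundaries for which
uniqueness fails fall into countably many classes, and any two members of one class intersect. Density and genericity
both follow at once. No limit of minimizers is taken, and neither the strong maximum principle nor regularity at
infinity is used.
\end{abstract}

\maketitle

\section{Introduction}

Given a closed hypersurface $\Gamma$ in the sphere at infinity of $\BH^n$, $n\geq 3$, the asymptotic Plateau problem
is to find a complete area minimizing hypersurface whose asymptotic boundary is $\Gamma$. Anderson \cite{A1} showed
that there is always a solution, and Lang \cite{L} extended this to nonsmooth boundaries. For $n=3$ one may instead
minimize among disks. This leads to least area planes, which exist for every Jordan curve \cite{A2,So,Co3,HLS}.

The solution is unique when $\Gamma$ bounds a convex domain \cite{A1} or a star shaped one \cite{HL}, but not in
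general \cite{Co2}. Coskunuzer proved generic uniqueness of least area planes for smooth curves by global analysis in
\cite{Co1}. In \cite{Co2} he found a topological argument which covers all Jordan curves and, for absolutely area
minimizing hypersurfaces, all dimensions. The later treatments that we know of, such as \cite{Co4,Co5}, follow that
argument. Our purpose is to give a simpler proof of the three uniqueness theorems of \cite{Co2}. The first concerns
planes \cite[Theorem 3.3]{Co2}.

\medskip

\noindent\textbf{Theorem 3.4.} In the space $A$ of Jordan curves in $\Si$, the curves spanning exactly one least area
plane form a dense set whose complement is of first category.

\medskip

The second contains the main theorem of that paper, \cite[Theorem 4.4]{Co2}, which is the assertion of density.

\medskip

\noindent\textbf{Theorem 4.2.} In the space $B$ of connected closed hypersurfaces of $\SI$, those spanning exactly one
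absolutely area minimizing hypersurface form a dense set whose complement is of first category.

\medskip

The third is \cite[Corollary 4.5]{Co2}.

\medskip

\noindent\textbf{Corollary 4.3.} In $A$, the curves spanning exactly one absolutely area minimizing surface form a
dense set whose complement is of first category.

\medskip

The proof in \cite{Co2} starts from the fact that minimizers with disjoint asymptotic boundaries are disjoint. It
constructs two extremal solutions for $\Gamma$ as limits of solutions for nearby boundaries, and shows that they are
canonical, equal or disjoint, and enclose all other solutions. Density comes from adding up the widths of the enclosed
regions along a geodesic. Genericity needs a second argument, showing that the width is upper semicontinuous.

Our proof runs as follows. A minimizer has two sides, and we first show that two sides which are disjoint at infinity
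are disjoint. Now $\Gamma$ divides the sphere into two closed regions $K^+$ and $K^-$. Let $U^\pm$ be the union of all
sides of minimizers whose asymptotic boundary lies in $K^\pm$, and put
$$G(\Gamma)=U^+\cap U^-.$$
If this open set is empty, then every solution for $\Gamma$ equals $\partial U^+$. If $\Gamma$ and $\Gamma'$ are
disjoint, then so are $G(\Gamma)$ and $G(\Gamma')$. Hence every $\Gamma$ with two solutions belongs to one of the
classes $\{\Gamma : q\in G(\Gamma)\}$, where $q$ runs through a countable dense subset of $\BH^n$, and no class has two
disjoint members. Such a class is nowhere dense, and it contains at most one leaf of any foliation. We never need to
know whether $\partial U^\pm$ is a hypersurface when uniqueness fails.

The plan of combining disjointness with a count of parallel copies of $\Gamma$ is Coskunuzer's. The exchange and
roundoff argument is due to Meeks and Yau \cite{MY}, and perturbing to general position before an exchange is standard
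for surfaces; see \cite{FHS}. We perturb by an isometry, which also takes care of singular points. Small translations
appear in a related argument of Ziemer and Zumbrun \cite{ZZ}, there in combination with Simon's strong maximum principle
\cite{Si2}. Disjointness is stated in terms of sides by Mart\'\i n and White \cite[Section 3]{MW}, for $n=3$ and
piecewise smooth boundaries. Finally, counting disjoint open sets is the classical way to see that a monotone function
has countably many jumps, and it is familiar in variational problems with a comparison principle. What we add is the use
of $G(\Gamma)$ in place of extremal solutions, and the observation that the same count gives first category with no
semicontinuity.

Section 2 collects definitions and standard facts. Section 3 treats planes and contains the counting argument, in a
form valid for all $n$. Section 4 treats hypersurfaces, and Section 5 comments on the scope of the method.

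\section{Preliminaries}

We use the Poincar\'e ball model. For $E\subset\BH^n$, the closure $\overline E$ and the boundary $\partial E$ are taken
in $\BH^n$, and $\PI E$ is the compact set of Euclidean limit points of $E$ in $\SI$. If
$\PI E\cap\PI F=\emptyset$, then $\overline E\cap\overline F$ is compact. Moreover, the condition
$\PI E\cap\PI F=\emptyset$ persists when $F$ is moved by an isometry close to the identity.

\begin{defn}
$A$ is the space of continuous embeddings $S^1\to\Si$ with the supremum metric; we use the same letter for an embedding
and its image. $B$ is the space of connected closed hypersurfaces of $\SI$ with the Hausdorff metric. These may be taken
smooth, or only topological with a product neighborhood.
\end{defn}

By the Jordan--Brouwer theorem, each member of $A$ or $B$ has exactly two complementary components. About the two
spaces we use only the following.

\begin{itemize}
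\item[(P1)] Every $\Gamma_0$ lies on a continuous path $\{\Gamma_t\}_{|t|<1}$ of pairwise disjoint members.
\item[(P2)] Any two disjoint members have neighborhoods $O$ and $O'$ such that every member of $O$ is disjoint from
every member of $O'$.
\end{itemize}

For (P1), take the levels of a product neighborhood, which for a Jordan curve is provided by the Schoenflies theorem.
(P2) holds because disjoint compact sets are a positive distance apart.

\begin{defn}
A {\em least area plane} is a smooth properly embedded plane $P\subset\BH^3$ each of whose compact subdisks minimizes
area among piecewise smooth disks with the same boundary. It {\em spans} $\Gamma$ if $\PI P=\Gamma$.
\end{defn}

\begin{defn}
An {\em absolutely area minimizing hypersurface} is a locally integral $(n-1)$-current $T$ in $\BH^n$, with
$\partial T=0$, which minimizes mass under compactly supported changes. It {\em spans} $\Gamma$ if
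$\PI(\spt T)=\Gamma$. Every nonzero multiple of a solution is a solution, so solutions are counted up to orientation and
a constant multiplicity.

A set $E$ of locally finite perimeter has {\em least perimeter} if $\Per(E;W)\leq\Per(E';W)$ whenever $W$ is an open
ball and $E'$ agrees with $E$ outside a compact subset of $W$.
\end{defn}

As in \cite{Co2}, we quote the existence theorems. Their only role is to turn ``at most one'' into ``exactly one''.

\begin{lem}[{\cite{A1}; \cite{L} for nonsmooth $\Gamma$}]\label{existH}
Every $\Gamma$ in $A$ or $B$ is spanned by an absolutely area minimizing hypersurface.
\end{lem}

\begin{lem}[{\cite{A2,So,Co3}; see \cite[Theorem 3.1]{HLS}}]\label{existP}
Every $\Gamma\in A$ is spanned by a least area plane.
\end{lem}

The next notion lets us treat the two problems together.

\begin{defn}
A {\em wall} is a nonempty closed set $\Sigma\subset\BH^n$ together with a partition of $\BH^n\setminus\Sigma$ into two
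open sets, its {\em sides}, each of which has boundary $\Sigma$. A point of $\Sigma$ is {\em regular} if near that point
$\Sigma$ is a smooth minimal hypersurface separating one side from the other. Two walls {\em cross} at $p$ if $p$ is a
regular point of both and their tangent hyperplanes at $p$ differ.
\end{defn}

A least area plane is a wall, by Jordan--Brouwer again, and all its points are regular. For currents we need two
textbook facts, the decomposition into boundaries and De Giorgi's almost everywhere regularity.

\begin{lem}[{\cite[4.5.17]{Fe}, \cite[\S\S 27, 33, 37]{Si1}}]\label{gmt}
\

{\rm (a)} An absolutely area minimizing hypersurface can be written as $T=\sum_j\partial[E_j]$, where the mass measures
satisfy $\|T\|=\sum_j\|\partial[E_j]\|$ and each $E_j$ has least perimeter.

{\rm (b)} Let $E$ have least perimeter, and let $\Sigma=\spt\partial[E]$ be nonempty. Then $\Sigma$ is a wall whose
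sides agree with $E$ and its complement up to null sets. It is stationary for area, and its regular points are dense in
it.
\end{lem}

We call the walls in (b) {\em minimizing walls}. Both of their sides have least perimeter. We end this section with two
elementary observations.

\begin{lem}[Tilting]\label{tilt}
Let $\Sigma_1,\Sigma_2$ be walls in which regular points are dense. If they meet, then there are isometries $g$
arbitrarily close to the identity such that $\Sigma_1$ and $g\Sigma_2$ cross at some point.
\end{lem}

\begin{proof}
Choose regular points $p_i\in\Sigma_i$ close to a common point. Translate $p_2$ to $p_1$ along the geodesic joining
them. If the tangent hyperplanes now agree, rotate slightly about $p_1$.
\end{proof}

A {\em fold} at $p$ is a union of two smooth minimal hypersurfaces which meet exactly along a common boundary
$\alpha\ni p$ and have different tangent hyperplanes at $p$.

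\begin{lem}[Roundoff, cf.\ \cite{MY}]\label{round}
The area of a fold at $p$ can be strictly decreased by a diffeomorphism of $\BH^n$ supported in an arbitrarily small
neighborhood of $p$.
\end{lem}

\begin{proof}
Let $\nu_1,\nu_2$ be the outward unit conormals along $\alpha$. As the tangent hyperplanes differ,
$\nu_1+\nu_2\neq0$ at $p$. So there is a vector field $X$ supported near $p$ with
$\langle X,\nu_1+\nu_2\rangle\leq 0$ on $\alpha$, strictly at $p$. Both pieces are minimal, so the first variation of
area along $X$ is $\int_\alpha\langle X,\nu_1+\nu_2\rangle<0$.
\end{proof}

\section{Least Area Planes in $\BH^3$}

All the geometry we need is contained in the following property of a family of walls.

\begin{itemize}
\item[(D)] If $E$ and $F$ are sides of walls in the family and $\PI E\cap\PI F=\emptyset$, then $E\cap F=\emptyset$.
\end{itemize}

\begin{lem}\label{disjP}
The family of least area planes satisfies {\rm (D)}.
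\end{lem}

\begin{proof}
Let $E,F$ be as in (D), and put $P=\partial E$ and $Q=\partial F$. Suppose that $P$ meets $Q$. By Lemma \ref{tilt},
after moving $F$ slightly we may assume that they cross somewhere. A crossing survives further small motions. The
isometry group is transitive, so by Sard's theorem $gQ$ is transverse to $P$ for almost every isometry $g$. We may
therefore assume that $P$ and $Q$ meet and are everywhere transverse.

Since $P\cap Q$ is compact, it is a finite union of circles. One that is innermost on $Q$ bounds a disk $D\subset Q$
whose interior misses $P$. It also bounds a disk $D'\subset P$, and
$\operatorname{area}D\leq\operatorname{area}D'$ because $Q$ is least area. Let $\Delta\subset P$ be a disk containing
$D'$ in its interior. Then $(\Delta\setminus D')\cup D$ is an embedded disk with boundary $\partial\Delta$, with area at
most that of $\Delta$, and with a fold along $\partial D$. By Lemma \ref{round}, $\Delta$ is not least area. This
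contradiction shows that the original planes are disjoint.

The connected set $P$ therefore lies in $F$ or misses $\overline F$. It cannot lie in the compact set
$\overline E\cap\overline F$, so it misses $\overline F$. Likewise $Q$ misses $\overline E$. Thus
$E\cap F=\overline E\cap\overline F$ is both open and compact, and so it is empty.
\end{proof}

The next lemma is the main step. It and the lemma after it are pure point set topology, and hold for every $n\geq3$.

\begin{lem}\label{gap}
Let $\mathcal W$ be a family of walls in $\BH^n$ satisfying {\rm (D)}. To every connected closed topological
hypersurface $\Gamma\subset\SI$ one can assign an open set $G(\Gamma)\subset\BH^n$ such that:

{\rm (i)} if $G(\Gamma)=\emptyset$, then at most one wall $\Sigma\in\mathcal W$ has $\PI\Sigma\subset\Gamma$;

{\rm (ii)} if $\Gamma_1\cap\Gamma_2=\emptyset$, then $G(\Gamma_1)\cap G(\Gamma_2)=\emptyset$.
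\end{lem}

\begin{proof}
Let $\Omega^\pm$ be the components of $\SI\setminus\Gamma$, and let $K^\pm=\Omega^\pm\cup\Gamma$. Define
$$U^\pm=\bigcup\,\{E : E\text{ is a side of a wall in }\mathcal W,\ \PI E\subset K^\pm\},
\qquad G(\Gamma)=U^+\cap U^-.$$
The set $G(\Gamma)$ is open and does not depend on the choice of signs.

(i) Let $\Sigma\in\mathcal W$ have $\PI\Sigma\subset\Gamma$. A small Euclidean ball about a point of $\Omega^-$ meets
$\BH^n$ in a connected set which misses $\Sigma$, and which therefore lies in one side of $\Sigma$. As $\Omega^-$ is
connected, this side is the same for all its points. The other side, call it $E^+$, has $\PI E^+\subset K^+$, so
$E^+\subset U^+$. In the same way, some side $E^-$ of $\Sigma$ lies in $U^-$.

Suppose $U^+\cap U^-=\emptyset$. Then $E^+\neq E^-$, so these are the two sides of $\Sigma$. The open set $U^+$ misses
$E^-$, hence it misses $\overline{E^-}=\BH^n\setminus E^+$. So $E^+=U^+$, and likewise $E^-=U^-$. Thus the wall is
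determined by $\Gamma$.

(ii) Since $\Gamma_1$ and $\Gamma_2$ are connected and disjoint, we may choose the signs so that
$\Gamma_2\subset\Omega_1^+$ and $\Gamma_1\subset\Omega_2^-$. The connected set $K_1^-$ misses $\Gamma_2$ and contains
$\Gamma_1$, so it lies in $\Omega_2^-$. That is, $K_1^-\cap K_2^+=\emptyset$. By (D), $U_1^-\cap U_2^+=\emptyset$, and
these two sets contain $G(\Gamma_1)$ and $G(\Gamma_2)$ respectively.
\end{proof}

\begin{lem}\label{count}
Let $Y$ be $A$ or $B$, and let $G$ be as in Lemma \ref{gap}. Then $\{\Gamma\in Y: G(\Gamma)=\emptyset\}$ is dense in
$Y$, and its complement is of first category.
\end{lem}

\begin{proof}
Let $q_1,q_2,\dots$ be dense in $\BH^n$, and put $Y_k=\{\Gamma\in Y: q_k\in G(\Gamma)\}$. Since $G(\Gamma)$ is open, it
is nonempty exactly when $\Gamma\in\bigcup_k Y_k$. By Lemma \ref{gap}(ii), {\em no $Y_k$ contains two disjoint members}.

Let $V\subset Y$ be open and nonempty. By (P1), $V$ contains uncountably many pairwise disjoint members. Each $Y_k$
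contains at most one of them, so one of them lies in no $Y_k$. This proves density.

By (P2), two of these members have open neighborhoods $O,O'\subset V$ such that every member of $O$ is disjoint from
every member of $O'$. Each $Y_k$ misses $O$ or misses $O'$. As $V$ was arbitrary, each $Y_k$ is nowhere dense.
\end{proof}

\begin{thm}\label{thmP}
In the space $A$ of Jordan curves in $\Si$, the curves spanning exactly one least area plane form a dense set whose
complement is of first category.
\end{thm}

\begin{proof}
By Lemma \ref{disjP}, we may apply Lemma \ref{gap} to the family of least area planes. A curve with
$G(\Gamma)=\emptyset$ spans at most one of them, and by Lemma \ref{existP} it spans one. Now apply Lemma \ref{count}.
\end{proof}

\begin{rmk}
We have made properness part of the definition of a least area plane, as in \cite{HLS}. It is implicit in \cite{Co2},
whose proofs use that a plane has two sides and that planes with disjoint asymptotic boundaries cannot meet in a line.
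We make no claim about nonproper planes, which are discussed in \cite{Co4}. The question does not arise in the next
section, since the support of a current is closed.
\end{rmk}

\section{Area Minimizing Hypersurfaces in $\BH^n$}

It remains to verify (D) for minimizing walls. Two such walls could a priori meet only tangentially, or only at singular
points. Tilting removes both possibilities.

\begin{lem}\label{disjH}
The family of minimizing walls in $\BH^n$ satisfies {\rm (D)}.
\end{lem}

\begin{proof}
Let $E,F$ be as in (D), and suppose that $\partial E$ meets $\partial F$. By Lemma \ref{tilt}, after moving $F$ slightly
we may assume that they cross at a point $p$. Let $W$ be an open ball containing the compact set
$\overline E\cap\overline F$. Submodularity of perimeter (see \cite[Lemma 12.22]{Ma}), applied to $E$ and the complement
of $F$, reads
$$\Per(E\setminus F;W)+\Per(F\setminus E;W)\leq\Per(E;W)+\Per(F;W).$$
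Since $F$ has least perimeter, $\Per(F;W)\leq\Per(F\setminus E;W)$. Hence $\Per(E\setminus F;W)\leq\Per(E;W)$. In
suitable coordinates near $p$ we have $E=\{x_1>0\}$ and $F=\{x_2>0\}$, so the boundary of $E\setminus F$ has a fold at
$p$. Lemma \ref{round} then gives a set which agrees with $E$ outside a compact subset of $W$ and has smaller perimeter
in $W$. This contradiction shows that the original walls are disjoint.

It follows that $\partial E\cap F=\partial E\cap\overline F$ is compact. Choose $\varphi\in C_c^\infty(F)$ equal to $1$
near this set, and let $h=\cosh r$, where $r$ is the distance from a fixed point. The Hessian of $h$ is $h$ times the
metric. As $\partial E$ is stationary,
$$0=\int_{\partial E}\operatorname{div}_{\partial E}(\varphi\nabla h)=(n-1)\int_{\partial E\cap F}h .$$
Since $h>0$ and regular points are dense in $\partial E$, this forces $\partial E\cap F=\emptyset$. Likewise
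$\partial F\cap E=\emptyset$. Thus $E\cap F=\overline E\cap\overline F$ is both open and compact, and so it is empty.
\end{proof}

The main theorem follows.

\begin{thm}\label{thmH}
In the space $B$ of connected closed hypersurfaces of $\SI$, those spanning exactly one absolutely area minimizing
hypersurface form a dense set whose complement is of first category.
\end{thm}

\begin{proof}
By Lemma \ref{disjH}, we may apply Lemma \ref{gap} to the family of minimizing walls. By Lemmas \ref{count} and
\ref{existH}, it is enough to show that there is at most one solution when $G(\Gamma)=\emptyset$.

Let $T$ span such a $\Gamma$, and write $T=\sum_j\partial[E_j]$ as in Lemma \ref{gmt}. Because the masses add, the
support of each nonzero term is a minimizing wall contained in $\spt T$, so its asymptotic boundary lies in $\Gamma$. By
Lemma \ref{gap}(i) there is only one such wall. If $E$ is one of its sides, then every nonzero term is
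$\pm\partial[E]$. Hence every solution is an integer multiple of the one current $\partial[E]$.
\end{proof}

\begin{cor}
In $A$, the curves spanning exactly one absolutely area minimizing surface form a dense set whose complement is of first
category.
\end{cor}

\begin{proof}
In the preceding proof take $n=3$, and use Lemma \ref{count} with $Y=A$.
\end{proof}

\begin{rmk}
Lemma \ref{count} uses only (P1) and (P2). So Theorem \ref{thmH} also holds for connected $C^k$ hypersurfaces in the
$C^k$ topology, $1\leq k\leq\infty$, and within each topological type, as suggested in \cite[Remark 4.2]{Co2}. The proof
also shows that in any pairwise disjoint family of connected boundaries, whether or not it is a foliation, all but
countably many members span a unique solution.
\end{rmk}

\section{Concluding Remarks}

Apart from existence, the proof rests on textbook material: separation theorems, Sard's theorem, the first variation
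formula, submodularity of perimeter and Lemma \ref{gmt}. Three parts of the argument of \cite{Co2} are no longer needed.
Tilting replaces the maximum principle, the regularity at infinity of \cite{HL}, and the bound on the dimension of the
singular set. The definition of $G(\Gamma)$ replaces the convergence theorems for planes and hypersurfaces, together
with the construction and analysis of extremal solutions. The last paragraph of the proof of Lemma \ref{count} replaces
the width function and its semicontinuity.

Lemmas \ref{gap} and \ref{count} do not involve the hyperbolic metric, so they apply to any family of walls in a ball
for which (D) is known. Tilting, on the other hand, uses the isometries of $\BH^n$. For a general metric, (D) has to be
proved in another way.

The exceptional sets in dimension $3$ are not empty. This is the content of the nonuniqueness theorems in
\cite[Section 5]{Co2}, which are separate from generic uniqueness and which we have not reproved.

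\end{document}
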